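\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}

\title{On the classicality of singular overconvergent Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
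We prove that an overconvergent Siegel modular form is classical if its Fourier coefficients of maximal rank vanish.
The prime, the degree, the level and the (possibly vector-valued) algebraic weight are arbitrary, and there is no hypothesis on Hecke operators or slopes.
As a consequence, Freitag's description of singular forms by theta series holds for overconvergent forms.
\end{abstract}

\section{Introduction and Main results}
A $p$-adic limit of modular forms in the sense of Serre \cite{Se} is rarely a modular form again.
In higher degree there is a remarkable supply of exceptions: certain limits of Siegel--Eisenstein series are combinations of theta series.
These limits are singular when the degree is large.
The purpose of this paper is to show that, for overconvergent forms, singularity alone forces classicality.

Let $F=\sum_T a_F(T)q^T$ be a nonzero formal Fourier series of degree $n$.
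Its \emph{rank} is the largest rank of a matrix $T$ with $a_F(T)\ne0$, and $F$ is \emph{singular} if its rank is less than $n$.
The earlier results closest to ours are the following.
\begin{itemize}\setlength{\itemsep}{-2pt}
\item Freitag (see \cite{Fr}) described complex singular forms by theta series.
\item Nagaoka \cite{Na} and Katsurada--Nagaoka \cite{KN} related the $p$-adic Siegel--Eisenstein series of weights $1$ and $2$ to genus theta series.
\item B\"ocherer--Kikuta \cite{BK2} showed that a scalar-valued mod $p^m$ singular form of $p$-rank $r$ for $\Gamma_0^{(n)}(N)$, with quadratic character, is congruent to a combination of theta series if $n\ge2r$ and $p>r+1$. They obtain no bound for the power of $p$ in the levels, so their result does not by itself pass to $p$-adic limits.
\item In \cite{BK3} they passed to the limit for Siegel--Eisenstein series of weight $k$ and regular $p>2k+1$. They bound the levels either by explicit Fourier coefficients or by using that a Hecke eigenvalue at $p$ is a unit. In \cite{BK4} they removed regularity for $n\le 2k+1$.
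\item In \cite{BK5} they extended the congruence between weight and $p$-rank from \cite{BK1} to vector-valued forms, leaving the structure of such forms open.
\end{itemize}
The classicality theorems of Coleman \cite{Co} and Bijakowski--Pilloni--Stroh \cite{BPS} are of a different kind.
They require the weight to be large compared with the slope and the degree, and do not reach singular weights.

Let $p$ be any prime.
Let $\rho$ be an irreducible rational representation of $\GL_n$ of highest weight $k_1\ge\dots\ge k_n$, and put $k(\rho):=k_n$.
We write $M^\dagger_\rho(\Gamma^{(n)}(N);\delta)$ for the space of forms of weight $\rho$ and level $N$ which overconverge at the rate $\delta>0$ (Definition \ref{def:oc}).
The level may be divisible by $p$.

\begin{Thm}\label{thm:main}
Let $n\ge2$, $N\ge1$ and $\delta>0$.
There is a positive integer $N'$, depending only on $p$, $n$, $N$ and $\delta$, such that for every $\rho$, every singular $F\in M^\dagger_\rho(\Gamma^{(n)}(N);\delta)$ satisfies
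\[F\in M_\rho(\Gamma^{(n)}(N')).\]
The rank of $F$ is $2k(\rho)$.
\end{Thm}

For scalar weights and groups of type $\Gamma_0$, we obtain theta series whose level is bounded independently of the degree.

\begin{Cor}\label{cor:theta}
There is an integer $e=e(p,\delta)$ with the following property.
Let $F\in M^\dagger_k(\Gamma^{(n)}(N);\delta)$ be singular, where $n\ge 2$.
Suppose that $a_F$ is supported on half-integral matrices and that $a_F({}^tUTU)=a_F(T)$ for all $U\in\SL_n(\Z)$, as is the case for $\Gamma_0^{(n)}(N)$ with any character.
Then
\[F=\sum_{S}c_S\,\theta^{(n)}_S\qquad(c_S\in\C_p),\]
where $S$ runs over the finitely many classes of positive definite half-integral matrices of size $2k$ whose level divides $\operatorname{lcm}(N,p^e)$.
\end{Cor}

\begin{Rem}
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item Equivalently, the kernel of the theta operator $F\mapsto\sum_T\det(T)a_F(T)q^T$ on $M^\dagger_\rho(\Gamma^{(n)}(N);\delta)$ is finite-dimensional and consists of classical forms. Here $F$ need not be an eigenform, and its Fourier coefficients need not be algebraic.
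\item Overconvergence cannot be omitted; see Subsection \ref{subsec:ex}.
\item We do not settle the other problem left by \cite{BK3}. To know that the $p$-adic Siegel--Eisenstein series is singular in every large degree, that paper assumes that $L_p(1+2i,\omega^{-2i})\ne0$ for the relevant $i\ge1$. We have not been able to prove this for irregular $p$. Our results concern only the passage from singular to classical.
\end{enumerate}
\end{Rem}

We close the introduction with an outline of the method and its sources.
As in Freitag's theory, the Fourier--Jacobi coefficients whose index has the same rank as $F$ are theta functions.
We bound their levels uniformly by the monodromy of a strict neighbourhood of the ordinary locus.
The coefficients of smaller rank are then reached by a version of Serre's argument on constant terms \cite{Se}.
Finally we prove that $F$ converges over $\C$.
Such automatic convergence is known in other settings \cite{BR,Po}, and the idea of combining a quantitative Sturm bound with reduction theory is Pollack's \cite{Po}.
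The proof of Theorem \ref{thm:main} never expresses $F$ by theta series, which is why it needs no restriction on the weight, the level or the prime.

\section{Preliminaries}
We fix a field isomorphism $\C\simeq\C_p$ and use it as an identification.
The valuation is normalized by $v_p(p)=1$.
We put $\e(x):=e^{2\pi ix}$ and $T[U]:={}^tUTU$.

\subsection{Siegel modular forms and theta series}
Let $\hh_n$ be the Siegel upper half space, $\Gamma_n=\mathrm{Sp}_{2n}(\Z)$, and $\Gamma^{(n)}(N)$ the principal congruence subgroup.
We omit the superscript when $n=1$.
For a rational representation $(\rho,V)$ of $\GL_n$ we put
\[(F|g)(Z):=\rho(CZ+D)^{-1}F(gZ),\qquad g=\smat{*}{*}{C}{D}.\]
The space of holomorphic modular forms is denoted by $M_\rho(\Gamma)$, or by $M_k(\Gamma)$ if $\rho=\det^k$.

Let $\Lambda_n$ be the set of positive semidefinite half-integral matrices of size $n$, and $\Lambda_n^+$ the subset of definite ones.
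A form $F\in M_\rho(\Gamma^{(n)}(N))$ has an expansion $\sum_{T\in N^{-1}\Lambda_n}a_F(T)q^T$ with $q^T=\e(\tr TZ)$, and
\begin{equation}\label{eq:sym}
a_F(T[U])=\rho({}^tU)a_F(T)\qquad(U\in\SL_n(\Z),\ U\equiv1_n\bmod N).
\end{equation}
For a formal series $F$, let $v_p(F)$ be the infimum of the valuations of the coordinates of all $a_F(T)$ in a fixed basis of $V$.
Modular forms satisfy $v_p(F)>-\infty$ (see \cite{FC}).

For $U\in\SL_n(\Q)$ and a rational symmetric matrix $R$, the transformation $\xi:Z\mapsto UZ\,{}^tU+R$ acts on formal series by
\begin{equation}\label{eq:act}
F|\xi=\sum_T\rho({}^tU)a_F(T)\,\e(\tr TR)\,q^{T[U]}.
\end{equation}
If $R=0$ we write $F|U$.

Let $V_l\subset V$ be the subspace on which $\diag(t,1,\dots,1)$ acts by $t^l$.
We always use a basis adapted to $V=\bigoplus V_l$.
Put $u(y):=\smat{1}{{}^ty}{0}{1_{n-1}}$.
Then $\rho(u(y))-1$ maps $V_l$ into $\bigoplus_{l'>l}V_{l'}$.
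If $\rho$ is irreducible, the smallest $l$ with $V_l\neq0$ is $k(\rho)$, and $V_{k(\rho)}$ is the space of vectors fixed by all $\rho({}^tu(y))$.
Moreover, each irreducible constituent $\sigma$ of $\rho|_{\GL_{n-1}}$ has $k(\sigma)\ge k(\rho)$.

For $S\in\Lambda_r^+$ we put $\theta_S^{(n)}:=\sum_{X\in\Z^{r,n}}q^{S[X]}$; this is $1$ if $r=0$.
The level of $S$ is the least $L\ge1$ with $L(2S)^{-1}\in2\Lambda_r$.
For even $r$, the series $\theta_S^{(n)}$ has weight $r/2$ for $\Gamma_0^{(n)}(L)$, with a character mod $L$.

By a \emph{quasimodular form} we mean a polynomial in $E_2$ whose coefficients are sums of elliptic modular forms of integral weights for congruence subgroups.
For even $r$ and a polynomial $P$, the sum of $P(x)q^{S[x]}$ over a coset of a lattice in $\Q^r$ is quasimodular.

\subsection{$p$-Adic and overconvergent forms}
There is an even unimodular lattice with an automorphism of order $p$ fixing no nonzero vector.
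For $p=2$ take the root lattice $E_8$.
For odd $p$ take a unimodular overlattice of the root lattice $A_{p-1}^{\oplus4}$, with the diagonal action of a Coxeter element.
Let $A=A^{(n)}\in M_w(\Gamma_n)$ be its theta series.
Then $A\equiv1\bmod p$, so $A$ lifts a power of the Hasse invariant.

\begin{Def}\label{def:oc}
For $k\in\Z$ and $\delta>0$, let $\mathcal R^{(n)}_k(\delta)$ be the space of series
\[\sum_{j\ge0}G_jA^{-j},\qquad G_j\in M_{k+jw}(\Gamma_n),\qquad \inf_j\,(v_p(G_j)-\delta j)>-\infty.\]
Let $M^\dagger_\rho(\Gamma^{(n)}(N);\delta)$ be the space of finite sums
\begin{equation}\label{eq:oc}
F=\sum_iF_iH_i,\qquad F_i\in\mathcal R^{(n)}_{m_i}(\delta),\quad H_i\in M_{\rho\otimes\det^{-m_i}}(\Gamma^{(n)}(N)).
\end{equation}
\end{Def}

This is the usual notion, written in terms of Fourier expansions.
Indeed, the locus $A\ne0$ in the Satake compactification of level one is affine, and $\bigcup_\delta\mathcal R_0^{(n)}(\delta)$ is the ring of overconvergent functions on its ordinary part.
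The direct image of the sheaf of forms of weight $\rho$ and level $N$ is coherent, so its overconvergent sections are generated over this ring by algebraic ones.
A form given near only one component of the ordinary locus is extended by zero near the others.
We shall use only Definition \ref{def:oc}.

A series (\ref{eq:oc}) satisfies (\ref{eq:sym}).
Its translates $F|U$ with $U\in\SL_n(\Z)$ lie in the same space and are finite in number.

\begin{Def}
A formal series $F$ is a \emph{$p$-adic form of weight $\rho$} if there are a fixed level $L$, integers $w_m\to0$ in $\Z_p$, and forms $F^{[m]}\in M_{\rho\otimes\det^{w_m}}(\Gamma^{(n)}(L))$ with $v_p(F-F^{[m]})\to\infty$.
\end{Def}

Overconvergent forms are $p$-adic forms, because $A^{p^m}\to1$.
The operators (\ref{eq:act}) preserve $p$-adic forms.
We need two known facts in degree one.

\begin{Thm}[Katz {\cite[Chapter V]{Ka2}}]\label{thm:katz}
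Let $\mathcal V_l$ be the span of the series $E_2^af$, where $a\ge0$ and $f$ is a $p$-adic form of degree one and weight $l-2a$.
Then the sum $\sum_{l\in\Z}\mathcal V_l$ is direct.
\end{Thm}

In fact, after a substitution $q\mapsto q^L$, any finite set of these series lies in Katz's ring of generalized $p$-adic modular functions, with $p$ inverted.
An open subgroup of $\Z_p^\times$ acts there on the members of $\mathcal V_l$ by $x\mapsto x^l$.

\begin{Thm}[\cite{Ko} for $p\le3$, \cite{CGJ} for $p\ge5$]\label{thm:E2}
The $p$-adic modular form $E_2$ is not overconvergent.
\end{Thm}

\subsection{Fourier--Jacobi coefficients}
We write $Z=\smat{\tau}{{}^tz}{z}{W}$ with $\tau\in\hh_1$, and
\[F=\sum_B\phi_B(\tau,z)\,\e(\tr BW).\]
Thus $\phi_B$ collects the $T$ whose lower right block of size $n-1$ is $B$.
We embed $\SL_2$ in $\mathrm{Sp}_{2n}$ by means of the variable $\tau$.
For $\gamma=\smat abcd$, the $B$-th term is invariant under $\gamma$ if and only if
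\begin{equation}\label{eq:J}
\phi_B\Big(\gamma\tau,\frac z{c\tau+d}\Big)=\e\Big(\frac{cB[z]}{c\tau+d}\Big)\,\rho\smat{c\tau+d}{c\,{}^tz}{0}{1_{n-1}}\phi_B(\tau,z).
\end{equation}

Let $\mathcal H$ be the rational Heisenberg group.
It consists of the $\xi$ in (\ref{eq:act}) with
\[U=\smat10\lambda{1_{n-1}},\qquad R=\smat0{{}^t\mu}\mu\kappa\qquad(\lambda,\mu\in\Q^{n-1}).\]
It is normalized by $\SL_2(\Z)$, which acts linearly on $(\lambda,\mu)$.
We denote by $h_{B,\xi}$ the $B$-th Fourier--Jacobi coefficient of $F|\xi$, evaluated at $z=0$:
\begin{equation}\label{eq:h}
h_{B,\xi}=\sum_{T=\smat{*}{*}{*}{B}}\rho(u(\lambda))a_F(T)\,\e(\tr TR)\,q^{T[\binom1\lambda]},\qquad q=\e(\tau).
\end{equation}
Each exponent arises from finitely many $T$.
If $F$ is a $p$-adic form, then so is every coordinate of $h_{B,\xi}$, and the coordinates in $V_l$ have weight $l$.
This follows by applying the same operations to the $F^{[m]}$.

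\section{Proof of the main theorem}
\subsection{Classical forms with a given rate of overconvergence}
In this subsection the degree is one.
We regard the complete modular curves $X(L)$ as Berkovich curves over $\C_p$.
The integral model of level one gives a norm $|\cdot|$ on the Hodge bundle, and $|G|\le p^{-v_p(G)}$ everywhere for forms $G$ of level one.
The points with $|A|<1$ are those of supersingular reduction.
Let $\W_L$ be the connected component containing the cusp $\infty$ of the open set
\[\{x\in X(L)\mid |A|(x)>p^{-\delta}\}.\]
For $L\ge3$, each element of $\mathcal R_k^{(1)}(\delta)$ converges on this open set to an $\SL_2(\Z)$-invariant form of weight $k$.

The next lemma is a form of the familiar fact that canonical subgroups of all levels do not overconverge to a common neighbourhood (cf.\ \cite[Chapter 3]{Ka1}).

\begin{Lem}\label{lem:mono}
There is $e=e(p,\delta)$ such that $\Gamma_0(p^e)$ stabilizes $\W_L$ for every $L$.
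\end{Lem}
\begin{proof}
Let $G_L\subset\SL_2(\Z/L\Z)$ be the stabilizer of $\W_L$.
If $L\mid L'$, the covering group permutes the components above $\W_L$ transitively, so $G_{L'}\to G_L$ is surjective.
Put $G:=\varprojlim G_L\subset\SL_2(\widehat\Z)$.

If $p^a\,\|\,L$, the components of the ordinary locus of $X(L)$ are indexed by $\mathbb P^1(\Z/p^a\Z)$, and the one containing $\infty$ has stabilizer $\Gamma_0(p^a)$ (see \cite[Chapters 12 and 13]{KM}).
That component lies in $\W_L$.
Hence $G=G^{(p)}\times\prod_{\ell\ne p}\SL_2(\Z_\ell)$, where $G^{(p)}\subset \SL_2(\Z_p)$ is closed and contains the upper triangular subgroup $\mathcal B$.
If its Lie algebra is $\mathfrak{sl}_2$, then $G^{(p)}$ is open and the lemma follows.
Otherwise its Lie algebra is that of $\mathcal B$.
Since $G^{(p)}$ normalizes this algebra, we then have $G^{(p)}=\mathcal B$.

Suppose that $G^{(p)}=\mathcal B$.
We cannot have $|A|=1$ throughout $\W_1$, for then $\W_1$ would be a proper open and closed subset of $X(1)$.
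So there is $x\in\W_1(\overline\Q_p)$ with supersingular reduction and $j(x)\ne0,1728$.
Choose a corresponding elliptic curve $E$ with good reduction over a finite extension $K$ of $\Q_p$.

The points of $\W_{p^m}$ above $x$ form one orbit under $G_{p^m}$, so they have a single image in $X_0(p^m)$.
The image of $\W_{p^m}$ is the component containing the rational cusp $\infty$, and is therefore Galois stable.
Thus this point of $X_0(p^m)$ is $K$-rational, and $E$ has a $K$-rational cyclic subgroup of order $p^m$ for every $m$.
By compactness $T_pE$ has a Galois stable line.
By Tate's theorem \cite{Ta}, this line gives a nonzero homomorphism from a $p$-divisible group of height one to $E[p^\infty]$ over the ring of integers of $K$.
This is impossible for supersingular reduction.
\end{proof}

From now on we fix this $e$ and put
\[\Gamma':=\Gamma(N)\cap\Gamma_0(p^e),\qquad M:=\operatorname{lcm}(N,p^e).\]

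\begin{Prop}\label{prop:one}
If $f\in M_l^\dagger(\Gamma(N);\delta)$ is quasimodular, of any level, then $f\in M_l(\Gamma')$.
\end{Prop}
\begin{proof}
By Theorem \ref{thm:katz}, $f=\sum_ag_aE_2^a$ with $g_a\in M_{l-2a}(\Gamma(L))$ for some multiple $L\ge3$ of $N$.
We first show that $g_a=0$ for $a>0$.
This amounts to the transcendence of $E_2$ over overconvergent forms (cf.\ \cite{CGJ}), which we deduce from Theorem \ref{thm:E2}.

Let $\mathcal K\subset\C_p((q))$ be the field of functions meromorphic near the ordinary locus of $X(1)$.
It is stable under $\varphi:q\mapsto q^p$ (see \cite[Chapter 3]{Ka1}), so it contains the function field $\C(j,\varphi j)$ of $X_0(p)$.
By (\ref{eq:oc}), $f/\eta^{2l}$ is algebraic over $\mathcal K$, where $\eta$ is Dedekind's function.
If some $g_a$ with $a>0$ is nonzero, then $t:=E_2E_4/E_6$ is algebraic over $\mathcal K$.
Since $E_2-p\varphi E_2\in M_2(\Gamma_0(p))$, we have
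\[\varphi t=\alpha t+\beta,\qquad \alpha=\frac{E_6\,\varphi E_4}{p\,E_4\,\varphi E_6}\in\mathcal K^\times,\quad\beta\in\mathcal K.\]
Let $P$ be the minimal polynomial of $t$, and $t_0\in\mathcal K$ the mean of its roots.
The polynomial $(\varphi P)(\alpha X+\beta)$ vanishes at $t$, so it is a scalar multiple of $P$.
Hence $\varphi t_0=\alpha t_0+\beta$.
The Laurent series $y:=(t-t_0)E_6/E_4$ therefore satisfies $\varphi y=y/p$, and comparison of leading terms gives $y=0$.
Thus $E_2$ extends meromorphically beyond the ordinary locus.
It has no pole on that locus, so it is overconvergent, contrary to Theorem \ref{thm:E2}.

We now know that $f\in M_l(\Gamma(L))$.
Write $f=\sum F_iH_i$ as in (\ref{eq:oc}).
The two sides have the same expansion at $\infty$, so they agree on $\W_L$.
Each $\gamma\in\Gamma'$ stabilizes $\W_L$ and fixes all $F_i$ and $H_i$.
Hence $f|\gamma=f$ on $\W_L$, and so on $X(L)$.
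\end{proof}

\subsection{The rank of a singular $p$-adic form}
The following lemma is a $p$-adic counterpart, for arbitrary level, of the congruences in \cite{BK1,BK5}.

\begin{Lem}\label{lem:rank}
Let $n\ge1$ and let $\rho$ be irreducible.
A nonzero singular $p$-adic form $F$ of degree $n$ and weight $\rho$ has rank $2k(\rho)$.
\end{Lem}
\begin{proof}
Let $r$ be the rank and put $k:=k(\rho)$.
Replacing $F$ by some $F|U$, we may assume that $a_F(T_0)\neq0$ for $T_0=\diag(0,B)$, where $B$ has rank $r$.
Since $T_0[u(y)]=T_0$, the relation (\ref{eq:sym}) shows that $a_F(T_0)$ is fixed by $\rho({}^tu(y))$ for all $y$ in a lattice, hence for all $y$.
Thus $a_F(T_0)\in V_k$.

The semidefinite matrices of rank $r$ with lower right block $B$ are
\[T_x:=B[(x,1_{n-1})],\qquad x\in\Q^{n-1}/\ker B\simeq\Q^r.\]
Only the $x$ in some lattice can occur in $F$.
If $L$ is the level of $F$, then (\ref{eq:sym}) gives
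\begin{equation}\label{eq:poly}
a_F(T_{x+y})=\rho(u(y))a_F(T_x)\qquad(y\in L\Z^{n-1}).
\end{equation}
So a suitable coordinate $c(x)$ of $a_F(T_x)$ in $V_k$ is periodic and not identically zero.
For some rational $\mu$, the series
\[h:=\sum_xc(x)\,\e(2\,{}^txB\mu)\,q^{B[x]}\]
is nonzero.
By (\ref{eq:h}) it is a $p$-adic form of weight $k$.
It is also a theta series with periodic coefficients, so $h^2$ is a modular form of weight $r$.
Theorem \ref{thm:katz} gives $r=2k$.
\end{proof}

For the rest of this section, $F\in M^\dagger_\rho(\Gamma^{(n)}(N);\delta)$ is singular of rank $r=2k(\rho)<n$.
Everything we prove for $F$ also applies to $F|U$ for $U\in\SL_n(\Z)$.

\subsection{Modularity of the Fourier--Jacobi coefficients}
\begin{Lem}\label{lem:top}
If $B$ has rank $r$, then $\phi_B$ converges on $\hh_1\times\C^{n-1}$ and satisfies (\ref{eq:J}) for all $\gamma\in\Gamma'$.
\end{Lem}
\begin{proof}
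Put $g:=\frac{\pi i}6E_2$, so that $g(\gamma\tau)=(c\tau+d)^2g(\tau)+c(c\tau+d)$.
For any formal series and any index $B$, define
\[\phi_B^\sharp:=\e(-gB[z])\,\rho(u(-gz))\,\phi_B,\]
viewed as a power series in $z$.
A direct calculation turns (\ref{eq:J}) into
\[\phi_B^\sharp\Big(\gamma\tau,\frac z{c\tau+d}\Big)=\rho(\diag(c\tau+d,1_{n-1}))\,\phi_B^\sharp(\tau,z).\]
This says that each coordinate in $V_l$ of the coefficient of $z^\nu$ transforms with weight $l+|\nu|$.

We claim that for our $F$ these coordinates lie in $M^\dagger_{l+|\nu|}(\Gamma(N);\delta)$.
The operation $F\mapsto F^\sharp:=\sum_B\phi_B^\sharp\,\e(\tr BW)$ respects products of scalar series with $V$-valued series.
It turns each $H_i$ in (\ref{eq:oc}) into a series whose coefficients are modular forms of level $N$.
So it suffices to treat $\sum_jG_jA^{-j}\in\mathcal R^{(n)}_m(\delta)$.

For fixed $B$ and $\nu$, taking the $(B,\nu)$-coefficient of $G^\sharp$ lowers $v_p(G)$ by at most a constant.
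The term of index $0$ in $A^\sharp$ is $A^{(1)}$.
Therefore only $i\le b:=\tr B$ contributes to this coefficient in
\[(G_jA^{-j})^\sharp=G_j^\sharp\sum_{i\ge0}\binom{-j}{i}(A^{(1)})^{-j-i}(A^\sharp-A^{(1)})^i.\]
The coefficient is thus $g_j\cdot(A^{(1)})^{-j-b}$, where $g_j$ has level one and weight $m+|\nu|+(j+b)w$, and $v_p(g_j)-\delta j$ is bounded below.
Summing over $j$ proves the claim.

Now let $B$ have rank $r$.
Only the matrices $T_x$ occur in $\phi_B$.
By (\ref{eq:poly}), the function $x\mapsto a_F(T_x)$ is supported on finitely many cosets of a lattice and is polynomial on each.
Hence $\phi_B$ converges.
As $r$ is even, the Taylor coefficients of $\phi_B$ and of $\phi^\sharp_B$ are quasimodular.
The claim and Proposition \ref{prop:one} finish the proof.
\end{proof}

\begin{Prop}\label{prop:all}
For every $B$ and every $\xi\in\mathcal H$, the coordinates of $h_{B,\xi}$ in $V_l$ are modular forms of weight $l$ for a congruence subgroup.
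Coordinate by coordinate, we have
\begin{equation}\label{eq:perm}
h_{B,\xi}|\gamma=h_{B,\gamma^{-1}\xi\gamma}\qquad(\gamma\in\Gamma').
\end{equation}
\end{Prop}
\begin{proof}
Fix $\xi$, $\gamma$ and $l$, and put $\xi':=\gamma^{-1}\xi\gamma$.
Choose a multiple $L$ of $M$ so divisible that all $h_{B,\xi}$ and $h_{B,\xi'}$ are series in $q^{1/L}$, and that
\[\xi\gamma_1\xi^{-1}\gamma_1^{-1}\in\mathcal H\cap\Gamma^{(n)}(N)\qquad(\gamma_1\in\Gamma(L)).\]
This choice is independent of $B$.
Consider the finite-dimensional space
\[\mathcal E:=\{(f,f|\gamma)\mid f\in M_l(\Gamma(L))\}\subset\C[[q^{1/L}]]^2.\]
Let $x_B$ be the $V_l$-component of $(h_{B,\xi},h_{B,\xi'})$.
We must show that $x_B\in V_l\otimes\mathcal E$.

If $B$ has rank greater than $r$, then $x_B=0$.
If $B$ has rank $r$, the function $\phi_B\,\e(\tr BW)$ is invariant under $\mathcal H\cap\Gamma^{(n)}(N)$, and under $\Gamma'$ by Lemma \ref{lem:top}.
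This gives (\ref{eq:perm}) and the invariance of $h_{B,\xi}$ under $\Gamma(L)$.
The coefficients of $h_{B,\xi}$ grow polynomially, so it is holomorphic at the cusps.
Hence $x_B\in V_l\otimes\mathcal E$ in this case too.

Let $\psi$ be a linear form on $\C[[q^{1/L}]]^2$ which involves finitely many coefficients and vanishes on $\mathcal E$.
Put
\[G:=\sum_B\psi(x_B)\,q^B.\]
This is a finite linear combination of Fourier coefficients in $\tau$ of the $V_l$-components of $F|\xi$ and $F|\xi'$, restricted to $z=0$.
Applied to the approximations $F^{[m]}$ of $F$, the same operation gives modular forms in $W$ of a fixed level.
So $G$ is a $p$-adic form of degree $n-1$, whose weight is the representation of $\GL_{n-1}$ on $V_l$.

By the cases already treated, $G$ is supported on matrices of rank less than $r$, and $r\le n-1$.
If its projection to an irreducible constituent $\sigma$ were nonzero, it would have rank $2k(\sigma)\ge2k(\rho)=r$ by Lemma \ref{lem:rank}.
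Hence $G=0$.
The common kernel of all such $\psi$ is $\mathcal E$, because $\mathcal E$ is finite-dimensional.
This proves the proposition.
\end{proof}

\subsection{Convergence over $\C$}
In this subsection all absolute values are archimedean.
It is essential in the next lemma that $C$ does not depend on the levels of the forms.

\begin{Lem}\label{lem:sturm}
For $l\ge0$ there is $C=C(\Gamma',l)$ with the following property.
Let $\mathcal F$ be a finite set of modular forms $f=\sum_{m\in\Q_{\ge0}}c_f(m)q^m$ of weight $l$ for congruence subgroups.
Suppose that $\Gamma'$ permutes $\mathcal F$ up to constants of absolute value one.
Then
\[|c_f(m)|\le C(1+m)^l\,\Sigma\quad(f\in\mathcal F),\qquad\text{where}\quad\Sigma:=\max_{f\in\mathcal F}\sum_{m'\le C}|c_f(m')|.\]
\end{Lem}
\begin{proof}
Write $y=\operatorname{Im}\tau$.
We may assume that $\mathcal F$ has a nonzero member, and scale it so that the supremum of $|(f|\sigma)(\tau)|$ over $f\in\mathcal F$, $\sigma\in\SL_2(\Z)$ and $y\ge1/2$ is $1$.
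Moving $\tau$ into the fundamental domain gives
\begin{equation}\label{eq:bd}
|f(\tau)|\le\max(1,y^{-l})\qquad(f\in\mathcal F).
\end{equation}
Taking $y=1/(1+m)$, we get $|c_f(m)|\le e^{2\pi}(1+m)^l$.
It remains to bound $\Sigma$ from below.

By the maximum principle, the supremum is attained on $y=1/2$.
After changing $\sigma$ by a translation on the right and by an element of $\Gamma'$ on the left, it is attained with $0\le\operatorname{Re}\tau\le1$ and with $\sigma$ in a fixed finite set.
So there are a compact set $\Omega\subset\hh_1$ and $c_0>0$, depending only on $\Gamma'$ and $l$, such that $\max_\Omega|f|\ge c_0$ for some $f\in\mathcal F$.
The holomorphic functions with this property and (\ref{eq:bd}) form a compact family not containing $0$, by Montel's theorem.
Hence
\[\max_{|\tau-2i|\le1}|f(\tau)|\ge c_1,\qquad c_1=c_1(\Gamma',l)>0.\]

Fix a smooth compactly supported $\beta:\R\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$.
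For a positive integer $Q$, put $f_Q:=\sum_m\beta(m/Q)c_f(m)q^m$.
This is the convolution of $f$, in $\operatorname{Re}\tau$, with a kernel whose $L^1$-norm $c_2$ is independent of $Q$.
So $|f-f_Q|\le1+c_2$ on $y=1/2$.
All exponents in $f-f_Q$ are at least $Q$, and the maximum principle gives $|f-f_Q|\le(1+c_2)e^{-\pi Q}$ for $y\ge1$.
Choose $Q$ so that this is at most $c_1/2$.
Then $\sum_{m\le2Q}|c_f(m)|\ge c_1/2$, which proves the lemma.
\end{proof}

\begin{Prop}\label{prop:growth}
The norm $\|a_F(T)\|$ is bounded by a polynomial in $\tr T$.
\end{Prop}
\begin{proof}
We treat the finitely many $F|U$ ($U\in\SL_n(\Z)$) together, by induction on the rank $s<n$ of $T$.
The case $s=0$ is trivial.
The letter $C$ denotes constants independent of $T$.

Call $T$ reduced if $T=\diag(T_1,0)$, where $T_1$ is a Minkowski reduced definite matrix of size $s$, arranged with decreasing diagonal.
Its diagonal entries are at least $1/N$, and their product is at most $C\det T_1$.
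In particular $\tr T\le C\det T_1$.
Let $\alpha(X)$ be the maximum of $\|a_{F|U}(T)\|$ over all $U$ and all reduced $T$ of rank $s$ with $\det T_1\le X$.
Every matrix of rank $s$ in $N^{-1}\Lambda_n$ is carried to a reduced one by an element of $\SL_n(\Z)$ whose entries are bounded by a polynomial in its trace.
So it suffices to bound $\alpha(X)$ by a polynomial.

Let $T$ be reduced with $\det T_1\le X$, where $X\ge1$, and let $B=\diag(B_1,0)$ be its lower right block.
Since the first diagonal entry is the largest, $\det B_1\le CX^{1-1/s}$.
For a positive integer $L$, consider the $h_{B,\xi}$ with $\lambda,\mu\in L^{-1}\Z^{n-1}$.
Up to constants of absolute value one they form a finite set, represented by $\lambda,\mu\in[0,N)^{n-1}$.
By Proposition \ref{prop:all}, Lemma \ref{lem:sturm} applies to each coordinate.

If $L$ is large, $a_F(T)$ is recovered from the coefficients of $q^{T_{11}}$ in the $h_{B,\xi}$ with $\lambda=0$ and $\kappa=0$, by averaging over $\mu$ against a character.
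As the constant in Lemma \ref{lem:sturm} is independent of $L$, formula (\ref{eq:h}) gives
\[\|a_F(T)\|\le CX^C\max_{\lambda\in[0,N]^{n-1}}\ \sum_{T'}\|a_F(T')\|,\]
where $T'$ has lower right block $B$ and $T'[\binom1\lambda]\le C$.

Such a $T'$ satisfies $T'_{11}\le2C+2B[\lambda]$.
Hence $\tr T'\le CX$, and there are at most $CX^C$ of them.
Moreover $T'=\diag(T'_1,0)$ with $T'_1$ of size $s$ and
\[\det T'_1\le T'[\textstyle\binom1\lambda]\,\det B_1\le CX^{1-1/s}.\]
If $\det T_1'=0$ we use the induction hypothesis, and otherwise we reduce $T'$.
The same argument applies to each $F|U$, so
\[\alpha(X)\le CX^C\big(1+\alpha(CX^{1-1/s})\big).\]
For large $X$ we have $CX^{1-1/s}\le X^{1-1/(2s)}$.
On iterating, the exponents form a convergent geometric series, and $\alpha(X)$ is bounded by a power of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:growth}, $F$ is a holomorphic function on $\hh_n$.
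Let $\gamma\in\Gamma'$.
The identities (\ref{eq:perm}) say that $F|\gamma$ and $F$ agree at all points with $z=\lambda\tau+\mu$ and $\lambda,\mu\in\Q^{n-1}$.
These points are dense, so $F|\gamma=F$.
The same holds for every $F|U$.

Taking $\gamma=\smat10M1$, we see that $F$ is fixed by $\smat{1_n}{0}{Mv\,{}^tv}{1_n}$ for each primitive $v\in\Z^n$.
The matrices $v\,{}^tv$ generate the group of integral symmetric matrices.
In addition, $F$ satisfies (\ref{eq:sym}) and is invariant under translations divisible by $N$.
Thus $F$ is fixed by the group generated by the root subgroups $x_\alpha(M\Z)$, for all roots $\alpha$ of $\mathrm{Sp}_{2n}$.
For $n\ge2$ this group has finite index in $\Gamma_n$ by Tits \cite{Ti}, and so it contains some $\Gamma^{(n)}(N')$ by the congruence subgroup property \cite{BMS}.
Here $N'$ depends only on $n$ and $M$.
By the Koecher principle, $F\in M_\rho(\Gamma^{(n)}(N'))$.
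The assertion on the rank is Lemma \ref{lem:rank}.
\end{proof}

\section{Description by theta series}
\subsection{Proof of Corollary \ref{cor:theta}}
We apply Freitag's argument on minimal determinants \cite{Fr}, with Lemma \ref{lem:top} supplying the level.
The rank of $F$ is $r=2k$, and we may assume $r>0$.
Choose $S\in\Lambda_r^+$ of minimal determinant with $c:=a_F(\diag(0,S))\ne0$, and let $B=\diag(0,S)$ have size $n-1$.

If $x\in\Q^r$ is not integral, the nondegenerate part of $T_x$ is the form $S$ on the larger lattice $\Z^r+\Z x$.
It has smaller determinant, so $a_F(T_x)=0$.
Therefore
\[\phi_B=c\sum_{x\in\Z^r}\e(S[x]\tau+2\,{}^txS\zeta),\]
where $\zeta$ consists of the last $r$ entries of $z$.
By Poisson summation, the transform of $\phi_B$ under $\smat0{-1}10$ is a nonzero multiple of the same sum over $x\in(2S)^{-1}\Z^r$.
By Lemma \ref{lem:top} with $\gamma=\smat10M1$, this transform has period $M$ in $\tau$.
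Thus $MS[x]\in\Z$ for all $x\in(2S)^{-1}\Z^r$, which means that the level of $S$ divides $M$.

Let $\epsilon(S)$ be the order of the automorphism group of $S$.
The series $F-c\,\epsilon(S)^{-1}\theta_S^{(n)}$ is zero or satisfies the hypotheses with $N$ replaced by $M$; this replacement does not change $M$.
Its coefficient at $\diag(0,S)$ is zero, and the coefficients at the other classes of size $r$ and determinant at most $\det S$ are unchanged.
If we repeat the procedure, no class occurs twice.
Only finitely many classes of size $r$ have level dividing $M$, so we arrive at a series with no coefficient of rank $r$.
It is zero by Lemma \ref{lem:rank}.\qed

\subsection{A singular $p$-adic form which is not classical}\label{subsec:ex}
Let $S\in\Lambda_8^+$ correspond to the even unimodular lattice of rank $8$, and let $n>8$.
Each $\theta_S^{(n)}(p^{2m}Z)$ has weight $4$ for $\Gamma_0^{(n)}(p^{2m})$, and so is a $p$-adic modular form of level one by \cite{BN}.
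Hence
\[F:=\sum_{m\ge0}p^m\,\theta_S^{(n)}(p^{2m}Z)\]
is a singular $p$-adic modular form.
Its image in degree one under the Siegel $\Phi$-operator is $\sum_mp^mE_4(p^{2m}\tau)$, which has Hecke eigenvalue $1+\ell^3$ at every prime $\ell\ne p$.
A classical form with integral exponents and these eigenvalues is a finite combination of the series $E_4(d\tau)$.
An expansion in these series is unique, so $F$ is not classical.
By Theorem \ref{thm:main}, it is not overconvergent at any rate.

\end{document}
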